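\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{Q}[THM]{Question}
\newtheorem{CL}[THM]{Claim}
\newcommand{\QED}[1]{\hspace*{\fill}$\square$(#1)\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}

\begin{document}

\title[Seifert fibered surgeries on non-invertible knots]
{Seifert fibered surgeries on non-invertible knots
from one Heegaard diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattman, Miyazaki and Motegi found infinitely many knots, among them the
$(-3,3,5)$-pretzel knot, which have Seifert fibered surgeries but are not
strongly invertible, and hence are not primitive/Seifert-fibered.
We give a short proof of their theorem by computing three words in a free
group of rank two. Two of the words give the Seifert fibration, and the
third shows that the knots are not even invertible.
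\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ and $r\in\mathbb{Q}$, write $(K;r)$ for the result
of $r$-surgery on $K$. For a handlebody $H$ and a simple closed curve
$J\subset\partial H$, write $H(J)$ for the result of adding a $2$-handle
along $J$.

Suppose that $K$ lies on the surface $F$ of a genus two Heegaard splitting
$S^3=H\cup_F H'$. Surgery on $K$ along the framing given by $F$ produces
$H(K)\cup H'(K)$. Berge \cite{B} obtained lens space surgeries by making both
pieces solid tori. In Dean's \textit{primitive/Seifert-fibered construction}
\cite{D}, $H(K)$ is a solid torus and $H'(K)$ is Seifert fibered over the disk
with two exceptional fibers. As in \cite{MMM}, we also allow the M\"obius band
with one exceptional fiber. Dean and Gordon \cite{Go} raised the following
question.

\begin{Q}
Apart from lens space surgeries, does this construction account for every
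Seifert fibered surgery on a knot in $S^3$?
\end{Q}

A knot is \textit{invertible} if some orientation preserving homeomorphism of
$S^3$ carries it to itself with the opposite orientation, and
\textit{strongly invertible} if an involution does so. Mattman, Miyazaki and
Motegi showed that the answer to the question is no.

\begin{THM}[\cite{MMM}]
\label{main}
Infinitely many knots, one of which is the $(-3,3,5)$-pretzel knot, fail to be
strongly invertible and have a Seifert fibered surgery that cannot be obtained
by the primitive/Seifert-fibered construction.
\end{THM}

Further examples without strong inversions appear in \cite{Te} and
\cite{DMM1}. Strongly invertible counterexamples, the first due to Song, are
given in \cite{DMM2} and \cite{EJMM}.

The proof in \cite{MMM} has three main steps. The surgered manifold is
identified by taking the quotient by a symmetry of period two and deforming the
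branch set, through a series of figures, into a Montesinos knot. The knots are
then shown to be hyperbolic, using results on surgeries on satellite knots
\cite{MM}. Finally, strong inversions are excluded by a theorem of Motegi
\cite{Mot} on group actions and Seifert fibered surgeries.

In this note a few lines of cancellation in a free group replace the isotopies,
and an argument in the hyperbolic plane replaces the other two steps. We need
neither the period nor the hyperbolicity of the knots, and we rule out all
inversions, strong or not. Besides textbook material on Heegaard splittings,
Seifert fiber spaces and triangle groups, we use two classical facts.

\begin{itemize}
\item[(W)] A compact, orientable, irreducible $3$-manifold with nonempty
boundary is Seifert fibered if its fundamental group has nontrivial center
(Waldhausen \cite{W}).
\item[(H)] The hyperelliptic involution of a closed orientable surface of genus
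two preserves orientation, acts as $-1$ on first homology, and fixes the
isotopy class of every unoriented simple closed curve (see \cite{HS}).
\end{itemize}

Several ideas are borrowed. The pretzel knot, the twisting along a core of a
handlebody, and the resulting indices $3,5,|15n+4|$ are from \cite{MMM}.
Recognizing a Seifert fibered $2$-handle addition from its attaching word is
the method of \cite[Section 2]{D}. Symmetries of a knot are studied through
their action on the surgered manifold in \cite{Mot}. Proving non-invertibility
by following the longitude into a triangle group goes back to Trotter
\cite{Tr}. His theorem on $(p,q,r)$-pretzel knots requires $|p|,|q|,|r|$ to be
distinct, so it misses $(-3,3,5)$; our triangle group comes from the surgery
instead of the pretzel parameters.

\section{Examples}

Let $D_1,D_2,D_3$ be small disjoint round disks in $S^2$, centered on the
equator and numbered eastward, and let
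$P=S^2-\mathrm{int}(D_1\cup D_2\cup D_3)$. The circle $\partial D_i$ meets the
equator in a western point $a_i$ and an eastern point $b_i$. The equator meets
$P$ in three \textit{seams} $b_1a_2$, $b_2a_3$, $b_3a_1$, which cut $P$ into a
northern and a southern hexagon.

Regard $S^3$ as $S^2\times[0,1]$ capped off by two balls. Then
$H'=P\times[0,1]$ and the closure $H$ of its complement form a genus two
Heegaard splitting, with surface $F$. The curves
$m_i=\partial D_i\times\{0\}$, $i=1,3$, are a complete system of meridians
of $H$.

Put $(p_1,p_2,p_3)=(-3,3,5)$. On the $i$th \textit{tube}
$\partial D_i\times[0,1]$ draw two helices which start at $(a_i,0)$ and
$(b_i,0)$ and turn through the angle $p_i\pi$ as they rise. Here the positive
direction on $\partial D_i$ leads from $a_i$ to $b_i$ through the south.
These six helices and the seams in $P\times\{0,1\}$ form the
$(-3,3,5)$-pretzel knot $K\subset F$. (The opposite convention for pretzel
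knots gives the mirror image, which does not affect Theorem~\ref{main}.)
The curve $K$ separates $F$: it bounds the union of the northern hexagon at
level $0$, the southern hexagon at level $1$, and three twisted bands.

Let $\ell$ be the boundary of the disk $b_2a_3\times[0,1]\subset H'$. It misses
$m_1$ and crosses $m_3$ once. A Dehn twist $\sigma$ of $F$ along $\ell$ extends
over $H'$. Define
\[
K_n=\sigma^{-n}(K)\subset F\qquad(n\in\Z).
\]
For a suitable direction of $\sigma$ and a fixed sign $\varepsilon=\pm1$, we
shall show that for all $n$:
\begin{enumerate}
\item $(K_n;\varepsilon)$ is Seifert fibered over the orbifold
$S^2(3,5,|15n+4|)$;
\item $K_n$ is not invertible.
\end{enumerate}
Let us first deduce the theorem from these two properties.

\medskip
\noindent\textit{Proof of Theorem \ref{main}.}
The orbifolds in (1) are hyperbolic and pairwise distinct, so the manifolds
$(K_n;\varepsilon)$, and therefore the knots $K_n$, are pairwise distinct.
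The knot $K_0$ is the pretzel knot, and by (2) no $K_n$ is strongly invertible.

It remains to recall why a primitive/Seifert-fibered knot $J$ is invertible.
It lies on a genus two Heegaard surface, and is nonseparating there because a
$2$-handle addition along $J$ gives a solid torus. By (H), the hyperelliptic
involution of this surface takes meridians to meridians on both sides, so it
extends to an orientation preserving homeomorphism of $S^3$. Again by (H), it
takes $J$ to $J$ with the opposite orientation, up to isotopy. Thus (2) shows
that no $K_n$ is primitive/Seifert-fibered.
\QED{Theorem~\ref{main}}

\begin{CL}
\label{words}
There are a Dehn twist $\tau$ of $F$ along $K$ and a basis $v,w$ of the free
group $\pi_1(H')$ such that, up to conjugacy,
\[
K=w^2vw^{-2}v^{-1},\qquad
\tau(m_1)=w^5v^{-3},\qquad
\tau(m_3)=(v^{-2}w^2)(vw^{-3})^2(vw^2).
\]
\end{CL}

\noindent\textit{Proof.}
Project $H'$ to $P$ and use the northern hexagon as base point. Let $x,y,z$ be
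the positively directed southern halves of
$\partial D_1,\partial D_2,\partial D_3$. Then
$\pi_1(H')=\langle x,y,z\mid xyz=1\rangle$.

Starting upward from $(a_1,0)$, the knot runs along the tubes $1,2,3,1,2,3$,
alternately up and down. On the $i$th tube it always goes from $a_i$ to $b_i$,
turning through $p_i\pi$ on the way up and $-p_i\pi$ on the way down. So it
reads the $i$th generator with exponent $(1+p_i)/2$ or $(1-p_i)/2$,
respectively. Hence $K=ABC$, where
\[
A=x^{-1}y^{-1},\qquad B=z^3x^2,\qquad C=y^2z^{-2}.
\]
The knot reads $ABC$ from $(a_1,0)$ or $(b_3,0)$, reads $BCA$ from $(a_3,0)$,
and reads $CAB$ from $(b_1,0)$.

A Dehn twist along $K$ inserts into a curve, at each crossing with $K$, a copy
of $K^{\pm1}$ according to the sign of the crossing. The curves $m_i$ are
coherently oriented as boundary components of $P\times\{0\}$, which $K$ leaves
at the points $(a_i,0)$ and enters at the points $(b_i,0)$. Thus one of the two
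twists along $K$ satisfies
\[
\tau(m_1)=(ABC)\,x\,(CAB)^{-1},\qquad \tau(m_3)=(BCA)\,z\,(ABC)^{-1}.
\]

Put $w=yz^{-2}$ and $v=zw^2$. Since $\{y,z\}$ is a basis, so are $\{w,z\}$ and
$\{v,w\}$. From $y=wz^2$ and $x=z^{-3}w^{-1}$ we get $A=wzw^{-1}$,
$B=w^{-1}z^{-3}w^{-1}$, $C=wz^2w$, and so
\[
ABC=wzw^{-2}z^{-1}w,\quad
BCA=w^{-1}z^{-1}w^2zw^{-1},\quad
CAB=wz^2w^2zw^{-2}x.
\]
Multiplying out and then substituting $z=vw^{-2}$ gives
\begin{align*}
K&=wvw^{-2}v^{-1}w,\\
\tau(m_1)&=(wz)\,(w^{-2}z^{-1})(w^3z^{-1})(w^{-2}z^{-1})\,(wz)^{-1}\\
&=(wz)\,v^{-1}w^5v^{-2}\,(wz)^{-1},\\
\tau(m_3)&=w^{-1}z^{-1}w^2\,(zw^{-1})^2\,zw^2z^{-1}w^{-1}\\
&=wv^{-1}w^2\,(vw^{-3})^2\,vw^2v^{-1}w^{-1}.
\end{align*}
These are conjugate to the stated words.
\QED{Claim~\ref{words}}

From now on $k=|15n+4|$. Note that $k\ge4$ and $k\ne5$. Set
\[
\Delta=\langle v,s\mid v^3=s^5=(vs)^k=1\rangle,\qquad
c=svs^{-1}v^{-1}\in\Delta.
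\]

\begin{CL}
\label{Seifert}
$(K_n;\varepsilon)$ is Seifert fibered over $S^2(3,5,k)$. Its fundamental group
modulo the center is $\Delta$, and the preferred longitude of $K_n$ represents
the conjugacy class of $c$.
\end{CL}

\noindent\textit{Proof.}
As $K_n$ separates $F$, a parallel curve on $F$ is its preferred longitude.
Hence regluing $H$ to $H'$ by the twist $\sigma^{-n}\tau\sigma^n$ along $K_n$
performs $\varepsilon$-surgery on $K_n$, where $\varepsilon=\pm1$ depends only
on the direction of $\tau$ (Lickorish \cite{L}). Apply the homeomorphism
$\sigma^n$ of $H'$. The new meridians become $\tau(m_1)$ and
$\tau\sigma^n(m_3)$, and the longitude becomes parallel to $K$. So
$(K_n;\varepsilon)$ is the Dehn filling of
\[
M=H'(\tau(m_1))
\]
along $\mu+n\lambda$, where $\mu=\tau(m_3)$ and $\lambda=\tau(\ell)$, with
$\ell$ suitably oriented, are a basis for the homology of the torus
$\partial M$.

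By Claim~\ref{words}, $\pi_1(M)=\langle v,w\mid v^3=w^5\rangle$. Its center is
the infinite cyclic group $\langle w^5\rangle$, with quotient
\[
\Gamma=\langle v,s\mid v^3=s^5=1\rangle,\qquad s=w^2.
\]
If $M$ were reducible, Haken's lemma (see \cite{CG}), applied to its genus two
splitting, would make it the connected sum of a solid torus with a lens space
or $S^2\times S^1$. Then $\pi_1(M)$ would be a nontrivial free product and have
trivial center. So $M$ is irreducible, and it is Seifert fibered by (W).

Let $h\subset\partial M$ be a fiber. The group $\pi_1(M)/\langle h\rangle$ of
the base orbifold is a free product of cyclic groups. Since $\Gamma$ has no
nontrivial cyclic normal subgroup, $h$ dies in $\Gamma$. The orbifold group
therefore maps onto $\Gamma$ with central kernel. In particular it is not
cyclic, so it has trivial center and equals $\Gamma$. Hence $h=w^{\pm5}$, and
the base is a disk with cone points of orders $3$ and $5$.

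Next we compute intersection numbers with $h$. The boundary loop $d$ of the
base is a product of loops around the two cone points, so it is not a proper
power in $\Gamma$. The image of $\mu$ in $\Gamma$ is $d^{\pm\mu\cdot h}$, and
by Claim~\ref{words} it is conjugate to $(vs)^4$. The centralizer of $(vs)^4$
in $\Gamma$ is $\langle vs\rangle$, so $d$ is conjugate to $(vs)^{\pm1}$ and
$|\mu\cdot h|=4$. In $H_1(M)=\Z$ we have $w=3$ and $v=5$, whence $\mu=-1$ and
$h=\pm15$. Also $\lambda=0$ there, because $\ell$ bounds in $H'$ and a twist
along a separating curve acts trivially on $H_1(F)$. Thus
$|\lambda\cdot h|=15$.

After replacing $\sigma$ by $\sigma^{-1}$ if necessary, we have
$|(\mu+n\lambda)\cdot h|=|15n+4|=k$ for all $n$. So the fibration extends over
the filling solid torus, whose core has index $k$. The quotient of the
fundamental group by the central subgroup $\langle h\rangle$ is $\Delta$. This
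is a hyperbolic triangle group, and so has trivial center. Finally, $K$
represents $c$ by Claim~\ref{words}.
\QED{Claim~\ref{Seifert}}

\begin{CL}
\label{triangle}
No automorphism of $\Delta$ sends $c$ to $c^{-1}$.
\end{CL}

\noindent\textit{Proof.}
Realize $\Delta$ by $v=\rho_1\rho_2$ and $s=\rho_2\rho_3$, where the $\rho_i$
are the reflections in the sides of a triangle $T\subset\HH$ with angles
$\pi/3,\pi/5,\pi/k$.

We first recall why every automorphism $\theta$ of $\Delta$ is conjugation by
an isometry. The elements $\theta(v),\theta(s),\theta(vs)$ are rotations of
orders $3,5,k$, and the first two have distinct centers. Let $\rho_2'$ be the
reflection in the line through these two centers, and write
$\theta(v)=\rho_1'\rho_2'$ and $\theta(s)=\rho_2'\rho_3'$. The $\rho_i'$ are
reflections whose mirrors bound a triangle $T'$, with angles that are positive
integer multiples of $\pi/3,\pi/5,\pi/k$. The group they generate contains
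$\Delta$ with index two, and its translates of $T'$ cover $\HH$. So
$\mathrm{area}(T')\ge\mathrm{area}(T)$, and by the Gauss--Bonnet formula $T'$
has the same angles as $T$. The isometry $\phi$ taking $T$ to $T'$
induces $\theta$.

Now suppose that $\phi c\phi^{-1}=c^{-1}$. The key identity is
\[
c=g^2,\qquad\text{where } g=\rho_2\rho_3\rho_1 .
\]
The isometry $g$ reverses orientation, normalizes $\Delta$ and commutes with
$c$. Replacing $\phi$ by $\phi g$ if necessary, we may assume that $\phi$
preserves orientation. It then induces a conformal automorphism of the sphere
$\HH/\Delta$, which fixes the three cone points because their orders are
distinct. This automorphism is the identity, so $\phi\in\Delta$.

Since $g^2=c\ne1$, $g$ is a glide reflection and $c$ is a translation along a
line. Both $\phi$ and $\phi c$ reverse this line, so they are half-turns, and
$c=\phi\cdot\phi c$ is a product of two involutions of $\Delta$. But $\Delta$
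has involutions only if $k$ is even, and then they are all conjugate to
$(vs)^{k/2}$. Hence $v$ and $s$ commute in
\[
\langle v,s\mid v^3=s^5=(vs)^{k/2}=1\rangle .
\]
This is absurd, since this group is $A_5$ when $k=4$ and a hyperbolic triangle
group when $k\ge6$.
\QED{Claim~\ref{triangle}}

\begin{CL}
\label{noninv}
$K_n$ is not invertible.
\end{CL}

\noindent\textit{Proof.}
An inversion of $K_n$ gives a homeomorphism of its exterior which reverses both
the meridian and the preferred longitude. It preserves every slope, so it
extends over $(K_n;\varepsilon)$. By Claim~\ref{Seifert} it induces an
automorphism of $\Delta$ taking $c$ to a conjugate of $c^{-1}$. Composing with
an inner automorphism, we contradict Claim~\ref{triangle}.
\QED{Claim~\ref{noninv}}

Claims \ref{Seifert} and \ref{noninv} establish properties (1) and (2).

\section{Remarks and questions}

The manifold $H'(m_1)=(P\cup D_1)\times[0,1]$ is an unknotted solid torus with
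meridian $\ell$. So the $K_n$ arise from $K$ by twisting along the core of the
complementary solid torus, and this trivial knot becomes the fiber of index
$|15n+4|$, as in Example~1 of \cite{MMM}. That paper also constructs a second
family, and shows that its knots are hyperbolic, of period two and of tunnel
number two. These further results are not part of Theorem~\ref{main}, and we
have neither used nor reproved them.

The identity $c=g^2$ takes over the role that the period plays in \cite{MMM},
and it has a geometric meaning. Since the slope is $\pm1$, the core of the
solid torus glued to the exterior of $K_n$ is homotopic to the longitude, and
so represents $c$. The axis of the product of the three reflections in the
sides of an acute triangle folds onto the billiard orbit joining the feet of
the altitudes. Thus for every $n$ the dual knot projects, up to homotopy, to
the closed geodesic of $S^2(3,5,k)$ which covers this orbit twice. This
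suggests a question.

\begin{Q}
Which Brieskorn homology spheres $\Sigma(p,q,r)$ are obtained by
$\pm1$-surgery on a knot in $S^3$ whose longitude represents the commutator of
two standard generators of the $(p,q,r)$-triangle group?
\end{Q}

\end{document}
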